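\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}
\def\d{{\mathrm d}}
\def\re{\mathop{\mathrm{Re}}}
\def\im{\mathop{\mathrm{Im}}}
\def\trace{\mathop{\mathrm{tr}}}
\begin{document}
\title{Quasi-normal frequencies: Highly damped modes of rotating de Sitter black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For non-rotating black holes with two horizons, Skakala and Visser found from approximate quantization conditions that the highly damped quasi-normal frequencies (QNFs) form equi-spaced families just when the ratio of the surface gravities is rational. We treat the exact Teukolsky equation on an arbitrary rotating subextremal Kerr--Newman--de Sitter black hole. At fixed angular quantum numbers we prove that the highly damped QNFs \emph{always} consist of exactly two asymptotically equi-spaced families. Their gaps and offsets are given by complete elliptic integrals, and the expansion holds to all orders in the inverse overtone number. The inverse gaps add up to the sum of the inverse surface gravities of the event and cosmological horizons. The spectrum as a whole is periodic if and only if the ratio of the two gaps is rational, and we show that this ratio is transcendental when the black hole parameters are algebraic. For Kerr--de Sitter the non-rotating criterion is reversed: rational ratios of the three surface gravities \emph{exclude} periodicity.
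\end{abstract}

\section{Introduction}

A perturbed black hole rings down at a discrete set of complex frequencies. With time dependence $e^{-i\omega t}$, the highly damped ones are those with $-\im\omega$ large. They have been studied intensively since Hod proposed a link with the quantization of horizon area \cite{Hod}, and a recurring question is when they take the form $\omega_n=\hbox{(offset)}-in\,\hbox{(gap)}$.

Skakala and Visser \cite{SV,SV1,SV2} answered this for a piecewise Eckart model of Schwarzschild--de Sitter spacetime. Their quantization condition has an equi-spaced family of solutions only if the two surface gravities have a rational ratio. In that case all solutions fall into finitely many families with a common gap. They found that the same holds generically \cite{SV3} for the conditions derived by the monodromy method \cite{MN,CNS,NS}, all of which have the form
\begin{equation}\label{master}
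\sum_A C_A\exp(\pi\theta_A\omega)=0,
\end{equation}
where the sum is finite and each $\theta_A$ is a rational combination of inverse surface gravities. These results concern static black holes.

For rotating black holes, work on high damping has concentrated on the asymptotically flat case. Following the numerical study \cite{BCY}, Keshet and Hod \cite{KH} obtained a single Kerr family from a Bohr--Sommerfeld rule between two complex turning points; see also \cite{KN,KT}. Hatsuda \cite{Hatsuda} recently computed its expansion to all orders, assuming that the rule persists to all orders. With a positive cosmological constant there are rigorous results at bounded damping \cite{Dyatlov,Hintz}, and expansions about degenerate limits of the parameters \cite{Novaes,Furugori}. We know of no earlier determination of the highly damped spectrum in this case.

Here we determine it for the whole rotating subextremal Kerr--Newman--de Sitter family, with no model potential and no smallness assumption (Theorem \ref{families}). The main step is to find a closed contour in the complex radial plane which surrounds both horizons, avoids all turning points, and carries a real WKB phase. On it the wave equation becomes Hill's equation, and the quantization condition factorizes. We then return to the question of periodicity (Theorems \ref{periodic}, \ref{transc} and \ref{kds}).

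\section{Kerr--Newman--de Sitter spacetime}

\subsection{The separated equations}

Let $M,a,\Lambda>0$, let $Q$ be real, and put
\[
\alpha=\tfrac13\Lambda a^2,\qquad \Xi=1+\alpha,\qquad \rho=r^2+a^2,\qquad
\Delta=\rho\,(1-\tfrac13\Lambda r^2)-2Mr+Q^2 .
\]
Throughout, the black hole is subextremal: $\Delta$ has four real roots $r_1<0<r_2<r_3<r_4$. The last three are the Cauchy, event and cosmological horizons. For a massless field of spin weight $s$, charge $e$ and azimuthal number $m$, the Teukolsky equations \cite{STU}, in the form given in \cite{MoNo}, are
\begin{gather}
-(pS')'+\left[s(1-\alpha)+2\alpha u^2-\frac{4su\Xi(m\alpha-\Xi a\omega)}{1+\alpha u^2}
+\frac{\Xi^2[m+su-a\omega(1-u^2)]^2}{p}\right]S=\lambda S,\label{ang}\\
\Delta^{-s}(\Delta^{s+1}R')'+\left[\frac{J^2-isJ\Delta'}{\Delta}+2isJ'
-\tfrac23(s+1)(2s+1)\Lambda r^2+2s(1-\alpha)-\lambda\right]R=0.\label{rad}
\end{gather}
Here $u=\cos\vartheta$, $p=(1+\alpha u^2)(1-u^2)$ and $J=\Xi(\omega\rho-am)-eQr$. For $Q=0$ these equations describe conformal scalar, Dirac, electromagnetic and gravitational perturbations. For $Q\ne0$ they describe the first two. Define
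\[
\kappa_k=\frac{|\Delta'(r_k)|}{2\Xi\rho(r_k)},\qquad
\Omega_k=\frac{\Xi am+eQr_k}{\Xi\rho(r_k)},\qquad
X_k=\frac{\omega-\Omega_k}{\kappa_k}=\frac{2J(r_k)}{|\Delta'(r_k)|}.
\]
The $\kappa_k$ are the surface gravities. The signs of $\Delta'(r_k)$ are $+,-,+,-$ and the residues of $J/\Delta$ sum to zero, so
\begin{equation}\label{sum}
X_1+X_3=X_2+X_4,\qquad \kappa_1^{-1}+\kappa_3^{-1}=\kappa_2^{-1}+\kappa_4^{-1}.
\end{equation}
We fix the black hole, the real numbers $s,e,m$, and an arbitrarily small $\epsilon>0$. We study large $\omega$ in the sector
\[
\Sigma=\{\omega:\ |\arg(i\omega)|\le\pi/2-\epsilon\}.
\]

\subsection{The angular eigenvalues}

The eigenvalues $\lambda$ of (\ref{ang}) are defined by regularity at $u=\pm1$. As for prolate spheroidal harmonics, the low eigenfunctions concentrate at the equator, where the problem is a harmonic oscillator. The formal expansion for $\Lambda=0$ is in \cite{Hatsuda}. We need it for $\Lambda>0$, with error bounds.

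\begin{lemma}\label{angular}
For each integer $j\ge0$ and large $\omega\in\Sigma$ there is a simple eigenvalue $\lambda_j(\omega)$, holomorphic in $\omega$, with a uniform asymptotic expansion
\begin{equation}\label{lam}
\lambda_j\sim\Xi^2a^2\omega^2+\beta\omega+\sum_{l\ge0}\beta_l\,\omega^{-l},\qquad
\beta=-2\Xi^2am+i(2j+1)\Xi^{3/2}a .
\end{equation}
For any $C$ and large $\omega\in\Sigma$, every eigenvalue with $|\lambda-\Xi^2a^2\omega^2|\le C|\omega|$ is one of these.
\end{lemma}

\begin{pf}
Write $\eta=i\omega=|\eta|e^{i\varphi}$. The operator in (\ref{ang}) equals $\Xi^2a^2\omega^2-2\Xi^2am\omega+\eta A$, where
\[
A=\eta^{-1}A_*+\eta u^2w(u)+b(u),\qquad w=\frac{\Xi^3a^2}{1+\alpha u^2},\qquad
b=-2i\Xi^2a\,\frac{su+m\alpha u^2}{1+\alpha u^2}.
\]
Here $A_*$ is the operator at $\omega=0$. It is self-adjoint (the Friedrichs extension) and has compact resolvent. In the variable $z=|\eta|^{1/2}u$ we have, for a suitable constant $C_0$,
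\begin{equation}\label{coercive}
\re\langle(A+C_0)f,f\rangle\ge\sin\epsilon\int\left(p\,|\partial_zf|^2+z^2w|f|^2\right)\d z+\|f\|^2 .
\end{equation}
Thus $(A+C_0)^{-1}$ exists. Extend it by zero to $L^2(\mathbb R)$.

Take any sequence with $|\eta|\to\infty$ and $\varphi\to\varphi_0$, and functions $g_\eta$ converging weakly to $g$. By (\ref{coercive}) and Rellich's theorem, the functions $(A+C_0)^{-1}g_\eta$ are precompact in $L^2(\mathbb R)$. Any limit $f$ has $f',zf\in L^2$. Since $b(0)=0$, it solves $(A_\infty+C_0)f=g$, where
\[
A_\infty=-e^{-i\varphi_0}\partial_z^2+e^{i\varphi_0}w(0)z^2 .
\]
Hence $(A+C_0)^{-1}g_\eta\to(A_\infty+C_0)^{-1}g$ strongly. The limiting resolvent is compact and the $g_\eta$ were arbitrary, so the resolvents converge in norm. The spectrum of the complex oscillator $A_\infty$ consists of the algebraically simple eigenvalues $(2j+1)\sqrt{w(0)}$ \cite{Davies}. So, in any bounded set and for large $\omega$, the operator $A$ has one simple eigenvalue $\mu_j$ near each of these points and no others. Its resolvent is uniformly bounded on small fixed circles around them. Simple eigenvalues are holomorphic in $\omega$.

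Now put $\zeta=\eta^{1/2}u$. Taylor expansion gives $A\sim\sum_l\eta^{-l/2}A_l$, where $A_0=-\partial_\zeta^2+w(0)\zeta^2$ and $A_l$ has polynomial coefficients and parity $(-1)^l$. The Rayleigh--Schr\"odinger recursion can be solved in polynomials times $\exp(-\frac12\sqrt{w(0)}\,\zeta^2)$. By parity, the eigenvalue series contains only integer powers of $1/\eta$. Truncate both series and cut the function off to $|u|<\frac12$. Because $\re\eta\ge|\eta|\sin\epsilon$, the cutoff has an exponentially small effect. For any $N$ this gives a partial sum $\mu$ and an $f\neq0$ with $\|(A-\mu)f\|=O(|\eta|^{-N})\|f\|$. Splitting $f$ with the rank-one Riesz projection of $\mu_j$ gives, unless $\mu=\mu_j$,
\[
\|f\|\le C\left(1+|\mu_j-\mu|^{-1}\right)\|(A-\mu)f\|.
\]
Therefore $\mu_j-\mu=O(|\eta|^{-N})$.
\end{pf}

If $\re\omega$ stays bounded, $\eta A$ is a non-negative self-adjoint operator plus one of norm $O(|\omega|)$. The lemma then shows that $\lambda_0,\dots,\lambda_j$ are the first $j+1$ eigenvalues in order of increasing real part. From now on $j$ is fixed and $\lambda=\lambda_j(\omega)$.

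\subsection{The junction condition}

The function $\psi=\Delta^{(s+1)/2}R$ obeys $\psi''+F\psi=0$, with
\begin{equation}\label{F}
F=\frac{(J-\frac i2s\Delta')^2+\frac14\Delta'^2}{\Delta^2}
+\frac{2isJ'+\frac43(1-s^2)\Lambda r^2+(s-1)(1-\alpha)-\lambda}{\Delta}.
\end{equation}
At infinity $F=O(r^{-4})$, so all solutions are single-valued there. At the event and cosmological horizons the exponents are $\frac12\pm\nu_k$, where
\[
\nu_3=-\tfrac12(s+iX_3),\qquad \nu_4=\tfrac12(s-iX_4).
\]
On $(r_3,r_4)$ take the Frobenius solutions and their Wronskians
\[
\psi_k^\pm=\frac{|r-r_k|^{\frac12\pm\nu_k}}{\Gamma(1\pm2\nu_k)}\,\bigl(1+O(r-r_k)\bigr),\qquad
D_\pm=W(\psi_3^\pm,\psi_4^\pm),\qquad W(f,g)=fg'-f'g .
\]
The Gamma functions cancel the poles of the Frobenius coefficients, so $D_\pm$ are entire in $(\omega,\lambda)$. The solution $\psi_3^+$ is ingoing and $\psi_4^+$ is outgoing. The QNFs on the branch $j$ are the zeros of $D_+(\omega,\lambda_j(\omega))$, counted with multiplicity.

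We express this condition through a monodromy trace, an idea taken from \cite{Castro,NC}. Let $\mathcal M_k$ be the anticlockwise monodromy about $r_k$, based in $(r_3,r_4)$. For $2\nu_k\notin\mathbb Z$,
\[
-\mathcal M_k=e^{-2\pi i\nu_k}+2i\sin(2\pi\nu_k)\,\Pi_k,\qquad
\Pi_kf=\frac{W(f,\psi_k^-)}{W_k}\,\psi_k^+,
\]
where $W_k=W(\psi_k^+,\psi_k^-)=(-1)^k\sin(2\pi\nu_k)/\pi$. Multiplying out gives
\[
\trace\mathcal M_3\mathcal M_4=2\cos2\pi(\nu_3+\nu_4)+4\sin(2\pi\nu_3)\sin(2\pi\nu_4)\,(1-\trace\Pi_3\Pi_4).
\]
The Pl\"ucker identity for four solutions gives $1-\trace\Pi_3\Pi_4=D_+D_-/(W_3W_4)$. Hence
\begin{equation}\label{exact}
4\pi^2D_+D_-=2\cosh\pi(X_3+X_4)-\trace\mathcal M_3\mathcal M_4 .
\end{equation}
By continuity this exact identity holds for all $\omega$ and $\lambda$.

\subsection{A closed contour}

Substituting (\ref{lam}) in (\ref{F}) gives
\begin{equation}\label{FP}
\Delta^2F=\Xi^2\omega^2P+2\Xi\omega G+O(1),
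\end{equation}
where
\begin{align*}
P&=\rho^2-a^2\Delta=\Xi r^2\rho+a^2(2Mr-Q^2),\\
G&=\Xi am(\Delta-\rho)-eQr\rho-i(j+\tfrac12)\Xi^{1/2}a\Delta-\tfrac i2s(\rho\Delta'-2\rho'\Delta).
\end{align*}
The remainder is a polynomial in $r$ whose coefficients have expansions in $1/\omega$. The degree of $G$ is at most four.

The quartic $P$ is strictly convex on $\mathbb R$, with $P(0)\le0<P'(0)$. It therefore has two simple real zeros $t_1<0\le t_2$, and two non-real zeros $t_*,\bar t_*$ with $\im t_*>0$. On $[t_1,t_2]$ we have $a^2\Delta\ge\rho^2>0$, so this interval lies inside $(r_1,r_2)$. Define the complete elliptic integrals
\begin{gather*}
I_0=\frac\Xi\pi\int_{t_1}^{t_2}\frac{\sqrt{-P}}{\Delta}\,\d r,\qquad
I_1=\frac1\pi\int_{t_1}^{t_2}\frac{\Xi am(\Delta-\rho)-eQr\rho}{\Delta\sqrt{-P}}\,\d r,\qquad
I_2=\frac{\Xi^{1/2}a}\pi\int_{t_1}^{t_2}\frac{\d r}{\sqrt{-P}},
\end{gather*}
and put
\begin{equation}\label{gd}
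\gamma=\frac1{\kappa_2}+I_0>0,\qquad \delta=\frac{\Omega_2}{\kappa_2}+I_1-i(j+\tfrac12)I_2,\qquad
\xi=\frac{\Xi\sqrt P}{\Delta}\,\d r .
\end{equation}
The WKB form $\xi$ has residues $\pm1/(2\kappa_k)$ at $r_k$. It is regular and non-zero at $r=\infty$.

\begin{lemma}\label{contour}
For every subextremal black hole with $a>0$:
\begin{enumerate}
\item[(a)] $\gamma<1/\kappa_3$.
\item[(b)] $\re\int_{t_*}^{t_2}\xi\ne0$, the path lying in the upper half-plane.
\item[(c)] There is a smooth Jordan curve $\mathcal C\subset\mathbb C$, avoiding the zeros of $P\Delta$, along which $\xi$ is purely imaginary. On the Riemann sphere it separates $[r_1,r_2]$ from $[r_3,r_4]\cup\{t_*,\bar t_*\}$.
\end{enumerate}
\end{lemma}

\begin{pf}
We work in the closed upper half-plane together with $\infty$, which is a closed disc. There $U+iV=\int_{t_*}^r\xi$ is defined up to sign, so the zero sets of $U$ and $V$ are well defined. The only interior zero of $\xi$ is $t_*$, and three arcs of each zero set leave it.

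\emph{Boundary values.} Follow one branch from $-\infty$ to $+\infty$ just above the real axis. Take $\sqrt P$ negative for $r<t_1$, equal to $i\sqrt{-P}$ on $(t_1,t_2)$, and positive for $r>t_2$. Where $P>0$, the function $2V/\pi$ is constant apart from the jumps $\kappa_1^{-1}$, $\kappa_2^{-1}$, $-\kappa_3^{-1}$, $\kappa_4^{-1}$ at the poles. Along $(t_1,t_2)$ it increases by $2I_0$. The path winds once around $t_*$, so $V(+\infty)=-V(-\infty)$. With (\ref{sum}), this determines $V$:
\[
\begin{array}{c|c|c}
\hbox{interval}&2V/\pi&\hbox{sign of }\d U/\d r\\ \hline
(-\infty,r_1)&-I_0-\kappa_1^{-1}&+\\
(r_1,t_1)&-I_0&-\\
(t_1,t_2)&\hbox{increasing from $-I_0$ to $I_0$}&0\\
(t_2,r_2)&I_0&+\\
(r_2,r_3)&\gamma&-\\
(r_3,r_4)&\gamma-\kappa_3^{-1}&+\\
(r_4,+\infty)&I_0+\kappa_1^{-1}&-
\end{array}
\]
In particular $V$ has exactly one zero $t_0$ in $[t_1,t_2]$, and it is not an endpoint.

\emph{The arcs $V=0$.} Near a pole, $U+iV=\pm(2\kappa_k)^{-1}\log\zeta+\hbox{const}$ in a local coordinate $\zeta$ that is real on the real axis. So one interior arc of $V=0$ ends at $r_k$ if $V$ has strictly opposite signs on the two sides, and otherwise none does. No interior arc ends at any other boundary point with $P>0$, including $\infty$, because there the level curve of $V$ is the real axis itself. Exactly one ends at $t_0$. By these local descriptions and compactness, the zero set is a finite graph.

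Along each arc from $t_*$ the function $|U|$ increases strictly, so no arc returns to $t_*$. The three arcs must therefore end at three distinct boundary points. The only candidates are $t_0$, $r_3$ and $r_4$, so all three occur. The arc ending at $r_3$ forces $\gamma-\kappa_3^{-1}<0$, which is (a).

Let $h$ be the constant value of $U$ on $[t_1,t_2]$. At $t_0$ the Cauchy--Riemann equations give $\partial U/\partial(\im r)=-\partial V/\partial(\re r)<0$. So $U$ decreases along the arc from $t_0$ to $t_*$, where it vanishes. Hence $h>0$, which is (b).

\emph{The arcs $U=0$.} The table now shows that $U\ge h$ on $(r_1,r_2)$. It also shows that $U$ runs monotonically through all of $\mathbb R$ on each of the three remaining boundary arcs. These are $(r_2,r_3)$, $(r_3,r_4)$, and the arc from $r_4$ through $\infty$ to $r_1$, on which we continue the branch used left of $r_1$. So $U$ has exactly three boundary zeros, each the end of one arc of $U=0$. As before, the three arcs from $t_*$ end at these points, and they cut the disc into three pieces.

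Our branch of $U$ is single-valued on the piece adjoining $[r_1,r_2]$. On the boundary of that piece it takes any value $h'\in(0,h)$ exactly twice: once in $(r_2,r_3)$ and once on the arc through $\infty$. The level set $U=h'$ in this piece is compact and contains no zero or pole of $\xi$. It therefore contains a smooth arc joining these two points and meeting the real axis at right angles. Choose $h'$ so that neither end is $\infty$. The arc and its mirror image form $\mathcal C$.
\end{pf}

\subsection{The quantization condition}

Parametrize $\mathcal C$ by $\xi=i\,\d\tau$, where $\tau$ is real with period $T$, and put $\psi=\dot r^{1/2}\phi$. By (\ref{FP}) the radial equation becomes Hill's equation
\begin{equation}\label{hill}
\ddot\phi=q\,\phi,\qquad q\sim\omega^2+\frac{2G}{\Xi P}\,\omega+\sum_{l\ge0}q_l(\tau)\,\omega^{-l},
\end{equation}
with smooth periodic coefficients. Since $\infty$ carries no monodromy, continuation of $\psi$ along $\mathcal C$ has the same trace as $\mathcal M_3\mathcal M_4$. The tangent of a Jordan curve turns by $\pm2\pi$, so $\dot r^{1/2}$ changes sign. Thus $\trace\mathcal M_3\mathcal M_4$ is minus the trace of the period matrix of (\ref{hill}).

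Fix $N$ and set
\[
\chi=\omega+\frac{G}{\Xi P}+\sum_{l=1}^N\chi_l(\tau)\,\omega^{-l},\qquad B=\int_0^T\chi\,\d\tau .
\]
The functions $\chi^{-1/2}\exp(\pm\int\chi\,\d\tau)$ solve $\ddot\phi=\tilde q\phi$ exactly, where $\tilde q=\chi^2+\chi^{1/2}\,\partial_\tau^2\chi^{-1/2}$. The period matrix of this comparison equation has trace $2\cosh B$. The coefficient $\chi_l$ first enters $\tilde q$ through $2\chi_l\omega^{1-l}$. So smooth periodic $\chi_l$ can be chosen recursively to make $q-\tilde q=O(|\omega|^{-N})$.

In the variables $(\phi,\dot\phi/\omega)$ the two first-order systems differ by $O(|\omega|^{-N-1})$. The comparison propagator from $\tau'$ to $\tau$ is $O(e^{|\re\omega|(\tau-\tau')})$. Duhamel's formula and Gronwall's inequality therefore give
\begin{equation}\label{tr}
\trace\mathcal M_3\mathcal M_4=-2\cosh B+O\!\left(|\omega|^{-N-1}e^{T|\re\omega|}\right).
\end{equation}

To evaluate $B$, shrink $\mathcal C$ onto $[r_1,r_2]$. If $Y$ is a polynomial of degree at most four, then $Y\,\d r/(\Delta\sqrt P)$ is regular at infinity. With the branch of Lemma \ref{contour}, and passing clockwise around $[r_1,r_2]$,
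\[
\frac1i\oint_{\mathcal C}\frac{Y\,\d r}{\Delta\sqrt P}
=2\pi\sum_{k=1,2}\frac{Y(r_k)}{\rho(r_k)|\Delta'(r_k)|}-2\int_{t_1}^{t_2}\frac{Y\,\d r}{\Delta\sqrt{-P}} .
\]
The first two terms of $\chi$ correspond to $Y=\Xi\omega P+G$. The spin term of $G$ drops out. Its two residue contributions cancel because $\Delta'(r_1)>0>\Delta'(r_2)$, and its integral vanishes because
\[
\frac{\rho\Delta'-2\rho'\Delta}{\Delta\sqrt{-P}}=2\,\frac{\d}{\d r}\arctan\frac{\sqrt{-P}}{\rho}.
\]
What remains is $\pi(X_1+X_2)+2\pi[I_0\omega-I_1+i(j+\frac12)I_2]$. Using (\ref{sum}) and (\ref{gd}),
\[
B=\pi(X_4-X_3)+2\pi Z,\qquad Z=\gamma\omega-\delta+\sum_{l=1}^N\frac{\omega^{-l}}{2\pi}\int_0^T\chi_l\,\d\tau ,
\]
and $T=\pi(\kappa_4^{-1}-\kappa_3^{-1}+2\gamma)$. Inserting (\ref{tr}) in (\ref{exact}), we find that the quantization condition factorizes:
\begin{equation}\label{qnf}
\pi^2D_+D_-=\cosh\pi(X_3-Z)\;\cosh\pi(X_4+Z)+O\!\left(|\omega|^{-N-1}e^{T|\re\omega|}\right).
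\end{equation}

\subsection{Families and periodicity}

Define two gaps and two offsets by
\begin{align}
\frac1{g_3}&=\frac1{\kappa_3}-\gamma,& o_3&=g_3\left(\frac{\Omega_3}{\kappa_3}-\delta-\frac i2\right),\label{g3}\\
\frac1{g_4}&=\frac1{\kappa_4}+\gamma,& o_4&=g_4\left(\frac{\Omega_4}{\kappa_4}+\delta-\frac i2\right).\label{g4}
\end{align}
Both gaps are positive by Lemma \ref{contour}(a). They depend only on the black hole, and the offsets do not depend on $s$.

\begin{theorem}\label{families}
Take any subextremal Kerr--Newman--de Sitter black hole with $a>0$, any $s,e,m,j$, and any integer $K\ge0$. Up to finitely many exceptions, the large QNFs in $\Sigma$ on the branch $j$, counted with multiplicity, are exactly the terms of two sequences
\begin{equation}\label{main}
\omega_{k,n}=o_k-ing_k+\sum_{l=1}^K\frac{d_{k,l}}{n^l}+O(n^{-K-1}),\qquad k=3,4,\quad n\to\infty .
\end{equation}
The coefficients $d_{k,l}$ are found by solving $X_3-Z=-i(n+\frac12)$ and $X_4+Z=-i(n+\frac12)$ in powers of $1/n$. The gaps satisfy $g_3>\kappa_3$, $g_4<\kappa_4$, $g_4<g_3$ and
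\begin{equation}\label{rule}
\frac1{g_3}+\frac1{g_4}=\frac1{\kappa_3}+\frac1{\kappa_4}.
\end{equation}
\end{theorem}

\begin{pf}
The statements about the gaps follow from $0<\gamma<1/\kappa_3$ and $T=\pi(g_4^{-1}-g_3^{-1})>0$.

Use (\ref{qnf}) with $N=2K+1$, and write $f_3=X_3-Z$ and $f_4=X_4+Z$. Then $f_k=(\omega-o_k)/g_k-i/2+O(1/\omega)$. For large $|\re\omega|$ the product in (\ref{qnf}) is bounded below by a positive multiple of $\exp[\pi(g_3^{-1}+g_4^{-1})|\re\omega|]$, which dominates the error. So all large zeros of $D_+D_-$ in $\Sigma$ lie in a strip $|\re\omega|\le C$.

In any such strip $D_-$ has no large zeros with $\im\omega<0$. Indeed $\re\nu_k\to-\infty$ there, so the $\psi_k^-$ are non-zero and vanish to high order at $r_k$. A zero of $D_-$ would give a solution $\psi\neq0$ with
\[
\int_{r_3}^{r_4}|\psi'|^2\,\d r=\int_{r_3}^{r_4}(\re F)\,|\psi|^2\,\d r .
\]
But $P>0$ on $[r_3,r_4]$, so $\re F<0$ by (\ref{FP}). This is impossible.

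For large $n$ the equation $f_k=-i(n+\frac12)$ has one large solution $\hat\omega_{k,n}$, given by a convergent Laurent series $-ing_k+o_k+O(1/n)$. Far down the strip,
\[
|\cosh\pi f_k(\omega)|\ge c\,\min\bigl(1,\ \inf_n|\omega-\hat\omega_{k,n}|\bigr)
\]
for some $c>0$. Surround each $\hat\omega_{k,n}$ by a disc of radius $L\,n^{-K-1}$. Outside these discs the product in (\ref{qnf}) is at least $c'L^2|\omega|^{-2K-2}$. This exceeds the error once the constant $L$ is large. Far down the strip, a connected component of the union of the discs contains at most one disc from each sequence. By Rouch\'e's theorem it contains as many zeros of $D_+$ as it has discs. This proves (\ref{main}), including at places where the two sequences nearly coincide.
\end{pf}

Thus equi-spaced families exist whatever the surface gravities are. It remains to ask whether they share a gap. By a \emph{family} with gap $g>0$ we mean a sequence of QNFs $\omega_0-ing+o(1)$. We call the spectrum \emph{periodic} if all but finitely many of the QNFs in Theorem \ref{families} lie in finitely many families with one common gap.

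\begin{theorem}\label{periodic}
The spectrum is periodic if and only if $g_3/g_4$ is rational.
\end{theorem}

\begin{pf}
If $g=p_3g_3=p_4g_4$ with positive integers $p_k$, split the $k$th sequence according to $n$ modulo $p_k$. Conversely, suppose that $n_0$ families with gap $g$ suffice. Among any $n_0+1$ consecutive late terms of the $k$th sequence, two lie in the same family. Letting $n\to\infty$ gives $p_kg_k\in g\mathbb Z$ for some integer $1\le p_k\le n_0$. So both $g_k/g$ are rational.
\end{pf}

This criterion involves the elliptic period $I_0$ as well as the surface gravities. To study it we use two published results.

The first is W\"ustholz's analytic subgroup theorem \cite{W}, in the form given in \cite{HW}. Let $\mathcal G$ be a connected commutative algebraic group over $\overline{\mathbb Q}$, and let $v\in\mathrm{Lie}\,\mathcal G(\mathbb C)$ satisfy $\exp v\in\mathcal G(\overline{\mathbb Q})$. Then there is a connected algebraic subgroup $\mathcal H$ with $v\in\mathrm{Lie}\,\mathcal H(\mathbb C)$, such that every linear form defined over $\overline{\mathbb Q}$ that vanishes at $v$ vanishes on $\mathrm{Lie}\,\mathcal H$.

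The second is the theory of generalized Jacobians \cite{Serre}. Let $E$ be a smooth projective curve and $\mathcal D$ a non-empty finite set of its points, both over $\overline{\mathbb Q}$. The generalized Jacobian $\mathcal J$ is an extension of the Jacobian of $E$ by a torus, defined over $\overline{\mathbb Q}$. Its invariant one-forms are identified with the forms on $E$ having at most simple poles on $\mathcal D$. The kernel of its exponential map is $H_1(E\setminus\mathcal D,\mathbb Z)$, and the pairing between the two is integration.

Combining these results is the standard method for periods of curves \cite{HW}. The input specific to our problem is Lemma \ref{contour}(b).

\begin{theorem}\label{transc}
Suppose that $M,a,Q,\Lambda$ are algebraic numbers in some unit of length. Then $g_3/g_4$ and all the ratios $g_k/\kappa_l$ are transcendental. The spectrum is not periodic. Moreover, neither sequence (\ref{main}) is given, even up to $o(1)$, by solutions of a non-trivial equation of the form (\ref{master}).
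\end{theorem}

\begin{pf}
Let $E$ be the genus one curve $y^2=P(r)$, and let $\mathcal D$ be the eight points above $r_1,\dots,r_4$. The form $\xi=\Xi y\,\d r/\Delta$ is defined over $\overline{\mathbb Q}$. Its only poles are simple poles on $\mathcal D$, and its residues are real. Hence $\re\oint\xi$ defines a homomorphism $\Phi:H_1(E,\mathbb Z)\to\mathbb R$. Lemma \ref{contour}(b), applied to the cycle above a path from $t_*$ to $t_2$, shows that $\Phi\neq0$. The cycle $\sigma$ above $[t_1,t_2]$ is non-zero in $H_1(E,\mathbb Z)$, and with a suitable orientation $\oint_\sigma\xi=2\pi iI_0$.

Suppose that $I_0$ is algebraic. Take $\mathcal G=\mathcal J\times\mathbb G_m$ and $v=(\sigma,2\pi i)$. Then $\exp v$ is the identity, and the invariant form $\xi-I_0\,\d z/z$ vanishes at $v$. So it vanishes on the Lie algebra of the subgroup $\mathcal H$. Since $v$ has non-zero image in the Lie algebra of the Jacobian of $E$, the group $\mathcal H$ maps onto this one-dimensional Jacobian. The kernel has finitely many components. Therefore the periods of $\mathcal H$ map onto a subgroup of finite index in $H_1(E,\mathbb Z)$.

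Each such period $(\sigma',2\pi in)$ satisfies $\oint_{\sigma'}\xi=2\pi inI_0$, which is purely imaginary. So $\Phi$ vanishes on a subgroup of finite index, and hence $\Phi=0$. This contradiction shows that $I_0$ is transcendental.

The $\kappa_l$ are algebraic, so $\gamma$ is transcendental. Each ratio in the statement is a non-constant M\"obius function of $\gamma$ with algebraic coefficients, and is therefore transcendental. Theorem \ref{periodic} excludes periodicity.

Finally, suppose that (\ref{master}), with distinct $\theta_A$ and non-zero $C_A$, has solutions $o_k-ing_k+o(1)$. Then $\sum_AC_Ae^{\pi\theta_Ao_k}e^{-i\pi n\theta_Ag_k}\to0$. If the numbers $e^{-i\pi\theta_Ag_k}$ were distinct, the mean square over $n$ would be $\sum_A|C_Ae^{\pi\theta_Ao_k}|^2>0$. So $(\theta_A-\theta_{A'})g_k$ is a non-zero integer for some $A\ne A'$. This would make $g_k$ algebraic, which it is not.
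\end{pf}

\section{Kerr--de Sitter spacetime}

For an uncharged black hole the hypothesis of Theorem \ref{transc} follows from a condition on the surface gravities alone. This allows a direct comparison with the non-rotating criterion.

Let $Q=0$, and put
\[
c_k=\frac{\Xi\rho(r_k)}{\Delta'(r_k)}=\frac{(-1)^{k+1}}{2\kappa_k},\qquad z_k=\frac{a+ir_k}{a-ir_k}.
\]
We have $\sum c_k=0$ and $\sum r_k=0$. The function $\sum c_k/(r-r_k)=\Xi\rho/\Delta$ vanishes at $r=\pm ia$, and $\Delta(\pm ia)=\mp2iMa$. Since $1+z_k=2ia/(r_k+ia)$ and $(z_k-1)/(z_k+1)=ir_k/a$, these facts give
\begin{equation}\label{z}
\sum_kc_kz_k=0,\qquad\sum_k\frac{c_k}{z_k}=0,\qquad\prod_kz_k=-1,\qquad\sum_k\frac{z_k-1}{z_k+1}=0 .
\end{equation}

\begin{theorem}\label{kds}
Take a rotating subextremal Kerr--de Sitter black hole for which the ratios $\kappa_2:\kappa_3:\kappa_4$ are rational, or merely algebraic. Then all the conclusions of Theorem \ref{transc} hold. In particular, the spectrum is not periodic.
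\end{theorem}

\begin{pf}
We claim that, for the given $c_k$, the system (\ref{z}) has finitely many complex solutions with $z_k\neq0,-1$. Otherwise its solution set contains an algebraic curve. At some point of the smooth completion of this curve, the orders of the $z_k$ in a local parameter $x$ are not all zero.

By the first two equations, the smallest order and the largest order are each attained at least twice. By the third, the orders sum to zero. So there are an ordering $(k,l,k',l')$ of the indices and an integer $n>0$ for which the orders are $n,n,-n,-n$. The first two equations then give
\[
z_k\sim c_k\mu x^n,\qquad z_l\sim-c_l\mu x^n,\qquad z_{k'}^{-1}\sim c_{k'}\mu'x^n,\qquad z_{l'}^{-1}\sim-c_{l'}\mu'x^n,
\]
with $\mu,\mu'\ne0$. The last two equations give
\[
c_kc_l\,\mu^2=-c_{k'}c_{l'}\,\mu'^2,\qquad (c_k-c_l)\,\mu=(c_{k'}-c_{l'})\,\mu' .
\]
Since $c_1c_2c_3c_4>0$, the ratio $\mu'/\mu$ is purely imaginary. The second relation has real coefficients, so it forces $c_k=c_l$ and $c_{k'}=c_{l'}$. With $\sum c_k=0$, all four surface gravities are then equal. But Lemma \ref{contour}(a) gives $1/\kappa_2<\gamma<1/\kappa_3$. This proves the claim.

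By hypothesis and (\ref{sum}), the ratios of the $c_k$ are algebraic. So (\ref{z}) is defined over $\overline{\mathbb Q}$, and its finitely many solutions are algebraic. In units with $a=1$ the $r_k$ are thus algebraic. Comparing coefficients in
\[
\prod_k(r-r_k)=r^4+(1-3/\Lambda)\,r^2+(6M/\Lambda)\,r-3/\Lambda
\]
shows that $\Lambda$ and $M$ are algebraic. Theorem \ref{transc} now applies.
\end{pf}

\section{Discussion}

Rotation changes both halves of the Skakala--Visser criterion. Equi-spaced families no longer require a rational ratio of surface gravities, since there are always two of them. Rational ratios no longer give a common gap, and for Kerr--de Sitter they forbid one. The surface gravities still fix the total density of highly damped modes, through (\ref{rule}). How this density is shared between the two families depends on an elliptic period.

It is instructive to compare with the monodromy result for scalar and gravitational perturbations of Schwarzschild--de Sitter spacetime \cite{CNS},
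\[
\cosh\left(\frac{\pi\omega}{\kappa_3}-\frac{\pi\omega}{\kappa_4}\right)
+3\cosh\left(\frac{\pi\omega}{\kappa_3}+\frac{\pi\omega}{\kappa_4}\right)=0 .
\]
Our condition is $\cosh B+\cosh\pi(X_3+X_4)=0$. It factorizes because the two coefficients are equal. At $a=0$ the four turning points merge at the singularity $r=0$, and the construction of $\mathcal C$ breaks down. Our estimates are accordingly not uniform as $a\to0$, and they do not conflict with the non-rotating results. The analogous crossover for Kerr is discussed in \cite{DGM,Hatsuda2}.

The table in Lemma \ref{contour} shows that $\pi/g_3=|\int_{t_*}^{\bar t_*}\xi|$, along a path crossing $(r_3,r_4)$. The first family is therefore the de Sitter counterpart of the Keshet--Hod family \cite{KH}. For $\Lambda>0$, Theorem \ref{families} proves the counterpart of the all-orders rule assumed in \cite{Hatsuda}. The second family is tied to the cosmological horizon: its gap satisfies $g_4<\kappa_4$, and so closes as $\Lambda\to0$.

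Our results are for massless fields at fixed $m$ and $j$. They do not cover angular quantum numbers that grow with $n$, or analogues of the anomalous angular branches found for $\Lambda=0$ in \cite{VC}. A general mass term creates monodromy at $r=\infty$, and the argument would then have to take account of the side of $\mathcal C$ on which that point lies.

\end{document}
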